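\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{A short proof of the volume estimate for drilling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agol bounded the hyperbolic volume of the complement of a closed geodesic
in a hyperbolic 3--manifold $M$, using the volume of $M$ and the length
and tube radius of the geodesic. We give a short proof of this estimate,
with the same constants, whose main tool is the Bishop--Gromov inequality.
\end{abstract}

\maketitle

\section{Introduction}

If $\gamma$ is a simple closed geodesic in a hyperbolic 3--manifold $M$ of
finite volume, then a construction of Kerckhoff \cite{Ko} and Thurston's
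hyperbolization theorem \cite{Mo} provide $M_\gamma=M-\gamma$ with a
complete hyperbolic metric, which is unique up to isometry and has finite
volume. Agol \cite{A} proved that
$\Vol(M_\gamma)\leq(\coth R)^{5/2}(\coth 2R)^{1/2}\Vol(M)$ when $\gamma$
has an embedded tube of radius $R$. He replaces the tube by a cusp to get
a $C^1$ metric, smooths this metric while controlling its Ricci curvature,
and applies the volume theorem of Boland, Connell and Souto \cite{BCS}.
That theorem extends the work of Besson, Courtois and Gallot \cite{BCG} to
noncompact manifolds, where the main difficulty is to show that the
barycenter map is proper (see \cite[\S5.3]{CF}, and \cite{St} for another
approach). For closed $M$, Agol and Dunfield \cite[Theorem 10.1]{AST}
improved the constant, and Viaggi \cite{V} obtained an additive bound.
Both of these results depend on Perelman's work on the Ricci flow with
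surgery.

In this paper we prove Agol's estimate in its full form, theorem
\ref{bound}, without quoting \cite{BCS}, \cite{BCG} or Perelman. We keep
Agol's outline and shorten both of its parts. First, we write down a cusp
metric that is smooth from the start and whose curvatures are explicit
convex combinations, so no smoothing lemmas are needed. Second, we prove
the required volume comparison directly, taking barycenters with respect
to $\log\cosh$ of the distance. This needs no measures on the sphere at
infinity, and properness follows from one partial derivative in the upper
half-space. Besides the Bishop--Gromov inequality, we use only textbook
facts: cut loci have measure zero, the ends of a finite volume hyperbolic
manifold are cusps, and degree is invariant under proper homotopy.

\medskip
\noindent{\bf Acknowledgements}\quad
Several ideas below are borrowed. The warped metrics are of the type
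introduced by Gromov and Thurston (see \cite{BH}), and ours converge to
Agol's. Futer, Kalfagianni and Purcell \cite{FKP} defined warping
functions by differential equations in the setting of Dehn filling. The
barycenter method is due to Douady and Earle \cite{DE} and to Besson,
Courtois and Gallot \cite{BCG}, from whom we take the measures $\mu_x$ and
the scheme of the Jacobian estimate. Sambusetti \cite{Sa} used barycenters
of measures in the interior rather than at infinity, and the $\log\cosh$
barycenter appears in work of Ja\'cimovi\'c and Kalaj \cite{JK}. The plan
of proving properness by locating most of the mass of $\mu_x$ goes back to
\cite{BCS}.

\section{Estimates}

\begin{theorem}[Agol]\label{bound}
Let $(M,\nu)$ be a complete orientable hyperbolic 3--manifold, and let
$\gamma$ be a closed geodesic of length $l$ which is the core of an
embedded open tube $C$ of radius $R$. If $\tau$ is the complete hyperbolic
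metric on $M_\gamma$, then
\begin{align*}
\Vol(M_\gamma,\tau)
&\leq(\coth R\coth 2R)^{\frac32}
\Big(\Vol(M,\nu)+\pi l\sinh^2R\,\Big(\frac{\coth R}{\coth 2R}-1\Big)\Big)\\
&\leq(\coth R)^{\frac52}(\coth 2R)^{\frac12}\Vol(M,\nu).
\end{align*}
\end{theorem}

\noindent{\bf Remark}\quad
There is nothing to prove if $M$ has infinite volume, so we assume that
$\nu$, and hence $\tau$, has finite volume. The proof applies unchanged to
a geodesic link of total length $l$ with disjoint tubes of radius $R$.

\medskip
We will compare $\tau$ with a metric $\rho$ that differs from $\nu$ only
inside the tube. The comparison is the following special case of the
theorem of \cite{BCS}, which we prove at the end of this section.

\begin{theorem}\label{compare}
Let $(N,\tau)$ be a complete orientable hyperbolic 3--manifold of finite
volume. If $\rho$ is a smooth complete metric on $N$ with
$\Ric_\rho\geq-2k\rho$ for a constant $k>0$, then
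$\Vol(N,\tau)\leq k^{3/2}\Vol(N,\rho)$.
\end{theorem}

The torus at distance $r$ from $\gamma$ has principal curvatures $\coth r$
and $\tanh r$. To construct $\rho$, we let the tori run through these same
pairs of curvatures as we move inward, but slow the parameter to a halt
just below $R$.

\begin{proof}[Proof of theorem \ref{bound}]
In cylindrical coordinates $C-\gamma=(0,R)\times T$, where $T$ is the
quotient of the $(\theta,\lambda)$--plane by a lattice of covolume
$2\pi l$, and
\[
\nu=dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,d\lambda^2 .
\]
In particular $\Vol(C,\nu)=\pi l\sinh^2R$. Enlarge $(0,R)\times T$ to
$C'=(-\infty,R)\times T$. This does not change the diffeomorphism type of
$M_\gamma$.

Fix $0<S<R$ and a smooth function $\chi\colon\RR\to[0,1]$ equal to $0$ on
$(-\infty,S]$ and to $1$ near $R$. For $r\leq R$ put
$\phi(r)=R-\int_r^R\chi$. Then $S\leq\phi\leq R$, and $\phi(r)=r$ near
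$R$. Define positive functions $f,g$ on $(-\infty,R]$ by
\begin{equation}\label{fg}
\frac{f'}{f}=\coth\phi,\qquad\frac{g'}{g}=\tanh\phi,\qquad
f(R)=\sinh R,\qquad g(R)=\cosh R .
\end{equation}
Near $R$ we have $f=\sinh r$ and $g=\cosh r$. So setting
$\rho=dr^2+f^2d\theta^2+g^2d\lambda^2$ on $C'$ and $\rho=\nu$ on $M-C$
gives a smooth complete metric on $M_\gamma$.

In the coframe $(dr,f\,d\theta,g\,d\lambda)$ the connection forms are
$\omega^2_1=f'd\theta$, $\omega^3_1=g'd\lambda$ and $\omega^3_2=0$. The
curvature forms are therefore
\[
\Omega^2_1=f''dr\wedge d\theta,\qquad
\Omega^3_1=g''dr\wedge d\lambda,\qquad
\Omega^3_2=f'g'\,d\theta\wedge d\lambda .
\]
Thus the curvature operator is diagonal, and the eigenvalues of
$\Ric_\rho$ are the pairwise sums of the sectional curvatures $-f''/f$,
$-g''/g$ and $-f'g'/(fg)$. From \eqref{fg} and $\phi'=\chi$ we get
\[
\frac{f''}{f}=\chi+(1-\chi)\coth^2\phi,\qquad
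\frac{g''}{g}=\chi+(1-\chi)\tanh^2\phi,\qquad
\frac{f'g'}{fg}=1 .
\]
The first of these is at most $\coth^2S$ and the other two are at most
$1$. Hence on all of $M_\gamma$,
\[
\Ric_\rho\geq-(1+\coth^2S)\rho=-2(\coth S\coth 2S)\rho .
\]
Also $(fg)'=2\coth(2\phi)\,fg\geq2\coth(2R)\,fg$, so
\[
\Vol(C',\rho)=2\pi l\int_{-\infty}^Rfg\,dr
\leq\frac{\pi l\sinh R\cosh R}{\coth 2R}
=\frac{\coth R}{\coth 2R}\Vol(C,\nu).
\]
Theorem \ref{compare} now gives
\[
\Vol(M_\gamma,\tau)\leq(\coth S\coth 2S)^{\frac32}
\Big(\Vol(M,\nu)+\Vol(C,\nu)\Big(\frac{\coth R}{\coth 2R}-1\Big)\Big).
\]
Letting $S\to R$ proves the first inequality. The second follows from
$\Vol(C,\nu)\leq\Vol(M,\nu)$.
\end{proof}

It remains to prove the comparison.

\begin{proof}[Proof of theorem \ref{compare}]
Replacing $\rho$ by $k\rho$, we may assume $k=1$. Fix $s>2$. We construct
a surjective $C^1$ map $(N,\rho)\to(N,\tau)$ whose Jacobian is at most
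$(s/2)^3$ in absolute value. This gives
$\Vol(N,\tau)\leq(s/2)^3\Vol(N,\rho)$, and the theorem follows as
$s\to2$.

Write $(N,\tau)=\HH^3/\Gamma$ and lift $\rho$ to $\HH^3$. We use
$d_\rho$, $B(x,t)$ and $dz$ for the distance, open balls and volume
measure of the lifted metric, and $d_\tau$ for hyperbolic distance.

\medskip
\noindent{\it The measures.}
The Bishop--Gromov inequality says that, since $\Ric_\rho\geq-2\rho$, the
ratio $\Vol B(x,t)/(\sinh 2t-2t)$ is nonincreasing in $t$. In particular
$\Vol B(x,t)\leq e^{2t}\Vol B(x,1)$ for $t\geq1$. Summing over the shells
$n\leq d_\rho(x,z)<n+1$, we find for each integer $D\geq0$ that
\[
\int_{d_\rho(x,z)\geq D}e^{-sd_\rho(x,z)}dz
\leq\Vol B(x,1)\sum_{n\geq D}e^{2-(s-2)n}.
\]
So the measure $e^{-sd_\rho(x,z)}dz$ has finite mass, and this mass is at
least $e^{-s}\Vol B(x,1)$. Let $\mu_x$ be its normalization to a
probability measure. The factor $\Vol B(x,1)$ cancels, so we can fix $D$
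such that
\begin{equation}\label{mass}
\mu_x(B(x,D))\geq\tfrac34\qquad\text{for every }x .
\end{equation}

\medskip
\noindent{\it The map.}
Let $b_z(y)=\log\cosh d_\tau(y,z)$. The function
$c=\cosh d_\tau(\cdot,z)$ is linear in the hyperboloid model, so it is
smooth and $\Hess c=c\,\tau$. Therefore, in the hyperbolic metric,
\begin{equation}\label{hess}
|\nabla b_z|=\tanh d_\tau(\cdot,z)<1,\qquad
\Hess b_z=\tau-db_z\otimes db_z>0 .
\end{equation}
Fix a point $o$ and set $E_x(y)=\int(b_z(y)-b_z(o))\,d\mu_x(z)$. By
\eqref{hess}, the integrand is at most $d_\tau(o,y)$ in absolute value,
and $E_x$ is $C^2$ with positive definite Hessian. Take a hyperbolic ball
about $o$ with $\mu_x$--measure at least $\frac34$, and let $A$ be its
radius. For $z$ in this ball the integrand is at least
$d_\tau(o,y)-2A-\log2$. Hence
$E_x(y)\geq\frac12d_\tau(o,y)-2A-\log2$, and $E_x$ attains a minimum. It
thus has exactly one critical point $F(x)$, which is the unique solution
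$y$ of
\begin{equation}\label{bary}
\int\nabla b_z(y)\,e^{-sd_\rho(x,z)}dz=0 .
\end{equation}
Since $\Gamma$ preserves both metrics, uniqueness shows that $F$ commutes
with $\Gamma$. So $F$ descends to a map $N\to N$.

The function $d_\rho(\cdot,z)$ is 1--Lipschitz. It is smooth near $x$
unless $z$ lies in the null set formed by $x$ and its cut locus. By this,
\eqref{hess} and dominated convergence, the left side of \eqref{bary} is
$C^1$ in $(x,y)$ and may be differentiated under the integral. Its
covariant derivative in $y$ is a positive multiple of $\Hess E_x$, so $F$
is $C^1$ by the implicit function theorem.

\medskip
\noindent{\it The Jacobian.}
Fix $x$. Let $u(z)=\nabla b_z(F(x))$, and let $v(z)$ be the
$\rho$--gradient of $d_\rho(\cdot,z)$ at $x$. Then $|u|<1$, and $|v|=1$
almost everywhere. Differentiating \eqref{bary} along $y=F(x)$ and using
\eqref{hess}, we obtain in orthonormal bases
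\[
(I-H)\,dF_x=sP,\qquad\text{where}\quad
H=\int uu^{\mathsf T}d\mu_x,\quad P=\int uv^{\mathsf T}d\mu_x .
\]
Choose the basis at $F(x)$ so that $H$ is diagonal. Its entries satisfy
$h_i\geq0$ and $h_1+h_2+h_3<1$. Then choose the basis at $x$, by
Gram--Schmidt, so that $P$ is triangular. Since
$\sum_i\int v_i^2\,d\mu_x=1$, the Cauchy--Schwarz and
arithmetic--geometric mean inequalities give
\[
(\det P)^2=\prod_i\Big(\int u_iv_i\,d\mu_x\Big)^2
\leq\prod_i\Big(h_i\int v_i^2\,d\mu_x\Big)\leq\frac{h_1h_2h_3}{27}.
\]
Hence
\[
|\det dF_x|\leq\frac{s^3}{\sqrt{27}}\cdot
\frac{\sqrt{h_1h_2h_3}}{(1-h_1)(1-h_2)(1-h_3)} .
\]
The right side is nondecreasing in each $h_i$, so to bound it we may
suppose that the $h_i$ are positive with sum $1$. Put $p=h_1h_2h_3$ and
$q=h_1h_2+h_2h_3+h_3h_1$. Then $q=p\sum1/h_i\geq9p$ and
$q^2\geq3p\sum h_i=3p$, so
\[
(1-h_1)(1-h_2)(1-h_3)=q-p\geq\tfrac89q\geq\tfrac89\sqrt{3p}.
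\]
This gives $|\det dF_x|\leq s^3/8$.

\medskip
\noindent{\it Surjectivity.}
Moving along the hyperbolic segment from $x$ to $F(x)$ defines a homotopy
$N\times[0,1]\to N$ from the identity to $F$. It suffices to show that
this homotopy is proper, for then $F$ has degree one and is onto. We may
assume that $N$ is not compact.

Choose disjoint horoball neighborhoods of the cusps of $(N,\tau)$. For
$t\geq1$, let $N_t$ be the compact set obtained from $N$ by deleting the
points of depth greater than $\log t$ in these neighborhoods. Every
compact subset of $N$ lies in some $N_t$. Fix $t$, and let $K$ be the
closed $D$--neighborhood of $N_{2t}$ in the metric $\rho$. It is compact
because $\rho$ is complete. We claim that the track of any point outside
$K$ misses $N_t$, which proves properness.

Let $x$ be a lift of such a point. The ball $B(x,D)$ is connected and
projects into $N-N_{2t}$, so it lies in a single horoball. Choose upper
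half-space coordinates in which this horoball is $\{z_3>2t\}$. The larger
horoball $\{z_3>t\}$ then projects into $N-N_t$. In these coordinates
\[
b_z(y)=\log\frac{Q}{2y_3z_3},\qquad
Q=(y_1-z_1)^2+(y_2-z_2)^2+y_3^2+z_3^2,
\]
so $y_3\,\partial b_z/\partial y_3=2y_3^2/Q-1$. We have $Q>4t^2$ for
$z\in B(x,D)$, and $Q>y_3^2$ for all $z$. At $y=F(x)$, \eqref{bary} and
\eqref{mass} therefore give
\[
\frac12=\int\frac{y_3^2}{Q}\,d\mu_x(z)<\frac{y_3^2}{4t^2}+\frac14 .
\]
Thus $y_3>t$. The convex set $\{z_3>t\}$ contains both $x$ and $F(x)$, so
it contains the segment between them. This proves the claim.
\end{proof}

\section{Applications}

For completeness we recall how Agol's application follows from theorem
\ref{bound}. It uses two further results, the first due to Gabai,
Meyerhoff and N.~Thurston, and the second to Cao and Meyerhoff.

\begin{theorem}[\cite{GMT}, \cite{CM}]\label{known}
Let $M$ be a complete orientable hyperbolic 3--manifold of finite volume.
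\begin{enumerate}
\item If $M$ is closed and $\Vol(M)\leq1.01$, then a shortest closed
geodesic of $M$ has tube radius greater than $(\log3)/2$.
\item If $M$ has a cusp, then $\Vol(M)>2.0298$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Agol]
An orientable hyperbolic 3--manifold $M$ of least volume satisfies
$\Vol(M)>.32$, and a shortest closed geodesic $\gamma$ in it has tube
radius $R<.956$.
\end{corollary}

\begin{proof}
The Weeks manifold shows that $\Vol(M)<.943$. By theorem \ref{known}, $M$
is closed and $R>(\log3)/2$. The function
$\psi(R)=(\coth R)^{5/2}(\coth 2R)^{1/2}$ is decreasing, and theorems
\ref{known} and \ref{bound} give
\[
2.0298<\Vol(M_\gamma)\leq\psi(R)\Vol(M).
\]
Since $\psi((\log3)/2)=2\sqrt{10}$, we get $\Vol(M)>.32$. Since
$\psi(.956)<2.152<2.0298/.943$, we get $R<.956$.
\end{proof}

\noindent{\bf Remark}\quad
The Weeks manifold is now known to have least volume \cite{GMM,Mi}. That
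work uses the estimate of Agol and Dunfield, in which $\coth^32R$ replaces
the factor $(\coth R\coth 2R)^{3/2}$ of theorem \ref{bound}. Their
constant comes from a bound on scalar curvature, and the argument given
here does not recover it.

\end{document}
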